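\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{frontmatter}

\title{Exact geometrical equivalence and the periodic problem for the Fokas-Lenells equation and its spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gauge transformation takes the Fokas-Lenells equation (FLE) to the spin equation $\vec S_t=\vec S\times\vec S_{xt}+\vec S_x$. We prove that this correspondence is one-to-one, extend it to every compact Hermitian symmetric space, and find the explicit transformation between the FLE and the curvature and torsion of the moving curve. We then decide existence and uniqueness in the periodic initial value problem for all $H^1$ data, including resonant data. For the spin equation on the sphere, the answer depends on the order $m$ to which the traceless part of the monodromy vanishes at zero spectral parameter. If $m$ is even there is exactly one solution, and it is global. If $m$ is odd there is no solution, even for a short time. Every order occurs. On larger symmetric spaces there can also be infinitely many solutions, and we give an exact criterion for the three cases. Whenever the problem is solvable, a single Riemann-Hilbert factorization built from the initial data gives a global solution.
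\end{abstract}

\begin{keyword}
Fokas-Lenells equation, gauge equivalence, integrable spin system, space curve formalism, monodromy, periodic problem
\end{keyword}
\end{frontmatter}

\section{Introduction}

Many soliton equations can be read in three ways: as wave equations, as spin chains and as laws of motion for curves. The basic example is the nonlinear Schr\"odinger equation (NLSE) of fiber optics. An integrable extension of it, which retains higher order effects in short pulses, is the Fokas-Lenells equation (FLE) \cite{Fokas,FL,Lenells},
\begin{equation}\label{fle0}
iu_t-\nu u_{tx}+\gamma u_{xx}+\rho|u|^2(u+i\nu u_x)=0,
\end{equation}
with nonzero real constants $\nu,\gamma,\rho$. Elementary changes of variables bring it to either of the forms
\begin{gather}
u_{xt}=u-2i|u|^2u_x,\label{fle1}\\
u_{xt}+\alpha\beta^2u-2i\alpha\beta u_x-\alpha u_{xx}-i\alpha\beta^2|u|^2u_x=0.\label{fle2}
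\end{gather}
Following \cite{RTLS}, we call these the type-I and type-II FLE. They are associated with the Kaup-Newell spectral problem \cite{KN}. Multicomponent versions on Hermitian symmetric spaces were formulated by Gerdjikov and Ivanov \cite{GI}.

For the NLSE, the link with curves is due to Hasimoto \cite{Has}, the link with the Heisenberg chain to Lakshmanan \cite{Lak}, and the gauge equivalence to Zakharov and Takhtajan \cite{ZT}. Spin equations for the FLE were considered in \cite{Dutta,Zh}. The closest work to ours is that of Ramakrishnan, Talukdar, Lakshmanan and Saxena \cite{RTLS}. From (\ref{fle1}) they derived
\begin{equation}\label{spin1}
\vec S_t=\vec S\times\vec S_{xt}+\vec S_x,\qquad |\vec S|=1,
\end{equation}
together with its Lax pair and the equations for the curvature $\kappa$ and torsion $\tau$ of the curve with tangent $\vec S$. They observed that the usual Hasimoto transformation does not lead back to the FLE. They proposed instead a transformation $u=f(\kappa,\tau)e^{i\int\tau dx}e^{ia(x,t)}$, but left $f$ and $a$ undetermined.

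The mixed derivative causes a second difficulty. Equations (\ref{fle0})--(\ref{spin1}) are not solved for the time derivative, and on a ring the operator to be inverted may have a kernel. We call this case resonant. For (\ref{fle0}) with period $2\pi$ it occurs when $1/\nu$ is an integer. Fokas and Himonas \cite{FH} proved local well-posedness in $H^s$, $s>3/2$, away from resonance, and treated a nonlocal version of the equation at resonance. For the spin equation, resonance depends on the initial state, so it cannot be avoided by a choice of parameters. To our knowledge, the resonant data that admit a solution have not been identified.

We settle both questions. Theorems \ref{t1} and \ref{t2} give the equivalence in both directions and the missing transformation. Our main results, Theorems \ref{t3} and \ref{t4}, decide for every periodic $H^1$ datum, on every compact Hermitian symmetric space, whether there is no solution, one solution or infinitely many. They also construct global solutions in all solvable cases.

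The construction uses the factorization method \cite{RS,Kri} and Brander's global Birkhoff decomposition \cite{Bra}. Riemann-Hilbert formulations of periodic problems are known for the NLSE \cite{FL21} and, under nondegeneracy conditions, for the short pulse equation \cite{KST}. The new ingredient here is the limit of the centralizer of the monodromy as the spectral parameter tends to zero. It removes the need for any nondegeneracy condition.

The plan is as follows. Sec.~2 treats the gauge equivalence and Sec.~3 the space curves. Sec.~4 solves the periodic problem, and Sec.~5 contains our conclusions.

\section{Gauge equivalence of the Fokas-Lenells and spin systems}

Let $G\subset SU(n)$ be a compact connected semisimple group with Lie algebra $\fg$ and inner product $\langle X,Y\rangle=-\tr XY$. Fix $A\in\fg$, $A\ne0$, such that $J=\ad A$ satisfies $J^3=-J$. Then
\[
\fg=\fk\oplus\fp,\qquad \fk=\ker J,\qquad \fp=J\fg,\qquad J^2|_\fp=-1 .
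\]
Conjugation by $e^{\pi A}$ is an involution $\Sigma$, equal to $1$ on $\fk$ and $-1$ on $\fp$. Hence $[\fk,\fp]\subset\fp$ and $[\fp,\fp]\subset\fk$. For $X,Y\in\fp$, the identity $J[X,Y]=0$ gives
\begin{equation}\label{sym}
[X,JY]=[Y,JX].
\end{equation}
Let $K$ be the centralizer of $A$ in $G$. The orbits $\mathcal O=\{g^{-1}Ag:g\in G\}$ obtained in this way are the Hermitian symmetric spaces of compact type \cite{Hel}. We compare the equations
\begin{align}
Q_{xt}&=Q-\tfrac12[Q_x,[Q,JQ]], & Q&\in\fp,\label{Q}\\
S_t&=[S,S_{xt}]+S_x, & S&\in\mathcal O.\label{S}
\end{align}
The first is the type-I form of the multicomponent FLE of \cite{GI}.

Throughout, $x\in\mathbb R$, and $t$ ranges over an interval of positive length containing $0$, possibly as an endpoint. A solution of (\ref{S}) belongs to $C^1_tH^1_{\rm loc}$. A solution of (\ref{Q}) has $Q\in C_tH^1_{\rm loc}$ and $Q_x\in C^1_tL^2_{\rm loc}$.

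Consider the linear system $\Psi_x=U\Psi$, $\Psi_t=V\Psi$ with
\begin{equation}\label{lax}
U=\lambda^2A+\lambda q,\qquad V=-\lambda^{-2}A+\lambda^{-1}JQ+b,
\end{equation}
where for the moment $q,Q\in\fp$ and $b\in\fk$ are independent fields. Its curvature is
\begin{equation}\label{zc}
U_t-V_x+[U,V]=\lambda\big(q_t-Q+[q,b]\big)+\big([q,JQ]-b_x\big)+\lambda^{-1}J(q-Q_x).
\end{equation}
By (\ref{sym}), the choice
\begin{equation}\label{qb}
q=Q_x,\qquad b=\tfrac12[Q,JQ]
\end{equation}
makes the last two terms vanish. The first term then vanishes exactly when (\ref{Q}) holds.

Suppose that $g(x,t)\in G$ solves the linear system at $\lambda=1$, with $q,Q,b$ still independent, and put $S=g^{-1}Ag$. Differentiation gives
\begin{equation}\label{der}
gS_xg^{-1}=Jq,\quad gS_tg^{-1}=-Q,\quad gS_{xt}g^{-1}=-Q_x+JQ-[Q,q],
\end{equation}
and therefore
\begin{equation}\label{key}
g\big([S,S_{xt}]+S_x-S_t\big)g^{-1}=J(q-Q_x).
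\end{equation}
Thus every solution of (\ref{Q}) produces a solution of (\ref{S}). By (\ref{qb}) and (\ref{der}), the frame $g$ obeys
\begin{equation}\label{frame}
g^{-1}g_x=S-[S,S_x],\qquad g^{-1}g_t=-S-[S,S_t]+\tfrac12[S_t,[S,S_t]].
\end{equation}
So $S$ and $g(0,0)$ determine $g$, and hence $Q$.

Conversely, let $S$ solve (\ref{S}), and choose $g(0,0)$ so that $gSg^{-1}=A$ at the origin. Define $g$ by solving the second equation of (\ref{frame}) along $x=0$, and then the first equation for each $t$. Then $g\in C^1_tH^1_{\rm loc}$. Tangent vectors $X$ to $\mathcal O$ at $S$ satisfy $[S,[S,X]]=-X$, and the bracket of two of them commutes with $S$. It follows that $gSg^{-1}$ is constant along both integrations, so $S=g^{-1}Ag$ everywhere.

Now $g_xg^{-1}=A+q$ with $q\in\fp$, and we may write $g_tg^{-1}=-A+JQ+b$ with $Q\in\fp$, $b\in\fk$. Equation (\ref{key}) gives $q=Q_x$. The curvature (\ref{zc}) vanishes at $\lambda=1$. Its $\fk$-component says that $b-\frac12[Q,JQ]$ does not depend on $x$, and this difference is zero at $x=0$ by construction. The $\fp$-component is then (\ref{Q}). We have proved the following.

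\begin{theorem}\label{t1}
Fix $g(0,0)\in G$. The formulas $S=g^{-1}Ag$ and $Q=-gS_tg^{-1}$ give a bijection between the solutions of (\ref{Q}) and the solutions of (\ref{S}) with $S(0,0)=g(0,0)^{-1}Ag(0,0)$.
\end{theorem}

The equations for $g^{-1}\Psi$ give the Lax pair of (\ref{S}),
\[
U'=(\lambda^2-1)S-(\lambda-1)[S,S_x],\qquad V'=(1-\lambda^{-2})S+(1-\lambda^{-1})[S,S_t].
\]

\subsection{Type-I Fokas-Lenells equation}

Take $G=SU(2)$ and
\begin{equation}\label{su2}
A=-\tfrac i2\sigma_3,\qquad Q=P(u),\qquad P(z)=\begin{pmatrix}0&z\\-\bar z&0\end{pmatrix}.
\end{equation}
Then $JP(z)=P(-iz)$ and $b=2|u|^2A$, so (\ref{Q}) is (\ref{fle1}). We identify $\vec X\in\mathbb R^3$ with $-\frac i2\vec X\cdot\vec\sigma$. Cross products become commutators, $P(z)$ has length $2|z|$, and (\ref{S}) becomes (\ref{spin1}). In this case the passage from $Q$ to $S$ and the pair $U',V'$ are those of \cite{RTLS}.

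\subsection{Type-II Fokas-Lenells equation}

For $\alpha\beta\neq0$, put
\begin{equation}\label{II}
\begin{gathered}
u^{\rm II}(x,t)=e^{2i\alpha\beta t}u(\xi,s),\qquad \vec S^{\rm II}(x,t)=\vec S(\xi,s),\\
\xi=2(x+\alpha t),\qquad s=-\tfrac12\alpha\beta^2t .
\end{gathered}
\end{equation}
Here $\partial_x=2\partial_\xi$ and $\partial_t-\alpha\partial_x=-\frac12\alpha\beta^2\partial_s$. Hence $u$ solves (\ref{fle1}) exactly when $u^{\rm II}$ solves (\ref{fle2}). Likewise, $\vec S$ solves (\ref{spin1}) exactly when $\vec S^{\rm II}$ solves the type-II spin equation of \cite{RTLS},
\begin{equation}\label{spin2}
\vec S_t+\tfrac12\vec S\times(\alpha\vec S_{xx}-\vec S_{xt})+\big(\tfrac14\alpha\beta^2-\alpha\big)\vec S_x=0 .
\end{equation}
The solutions of (\ref{fle0}) are $|\alpha\beta^2/\rho|^{1/2}e^{i\beta x}u^{\rm II}$ with $\alpha=\gamma/\nu$ and $\beta=1/\nu$, where $u$ is replaced by $\bar u$ in (\ref{II}) if $\alpha\rho<0$. These substitutions preserve the initial line. They also preserve periodicity of the spin, and periodicity of the field up to a constant phase. It is therefore enough to solve the periodic problem for type I.

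\section{Space curve mapping}

\subsection{Type-I Fokas-Lenells equation}

Let $\vec e_1=\vec S$ be a smooth solution of (\ref{spin1}), and work in a rectangle where $\kappa=|\vec S_x|>0$. The Serret-Frenet frame satisfies
\[
\vec e_{1x}=\kappa\vec e_2,\qquad \vec e_{2x}=-\kappa\vec e_1+\tau\vec e_3,\qquad \vec e_3=\vec e_1\times\vec e_2 .
\]
Write $\vec e_{1t}=\omega_1\vec e_2+\omega_2\vec e_3$. Let $u$ be the field given by Theorem \ref{t1}, and put $\theta=\arg u_x$.

By (\ref{der}), the rotation $X\mapsto gXg^{-1}$ sends $\vec e_1,\vec e_{1x},\vec e_{1t}$ to $A,P(-iu_x),P(-u)$. It therefore sends $\vec e_2$ to $P(-\frac i2e^{i\theta})$ and $\vec e_3$ to $P(-\frac12e^{i\theta})$. The $\fp$-component of the image of $\vec e_{2x}$ is
\[
(\partial_x-J)P(-\tfrac i2e^{i\theta})=P\big(\tfrac12(\theta_x+1)e^{i\theta}\big).
\]
Comparing components, we find
\begin{equation}\label{has}
u_x=\frac\kappa2e^{i\theta},\qquad \theta_x=-(1+\tau),\qquad u=\frac{\omega_2+i\omega_1}{2}e^{i\theta}.
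\end{equation}
The first two relations use only the equation for $g_x$, so they also apply to initial data. Dividing (\ref{fle1}) by $u_x$ and separating real and imaginary parts gives
\begin{equation}\label{thetat}
\omega_2=\kappa_t,\qquad \theta_t=\frac{\omega_1}{\kappa}-\frac{\omega_1^2+\omega_2^2}{2}.
\end{equation}
Differentiating the last relation of (\ref{has}) in $x$ and comparing with the first gives $(1+\tau)\omega_1=\kappa-\kappa_{xt}$.

There is also a transformation whose modulus is $\kappa/2$. Equation (\ref{fle1}) implies $(|u_x|^2)_t=(|u|^2)_x$, so there is a function $\chi$ with $\chi_x=2|u_x|^2$ and $\chi_t=2|u|^2$. For $\psi=\bar u_xe^{-i\chi}$ we get $\psi_t=\bar ue^{-i\chi}$, and then $\psi_{xt}=\psi-i\chi_x\psi_t$. We collect these formulas.

\begin{theorem}\label{t2}
The FLE field of the moving curve is given by (\ref{has}) and (\ref{thetat}). Where $\tau\ne-1$, it is
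\begin{equation}\label{explicit}
u=\frac12\Big(\kappa_t+i\,\frac{\kappa-\kappa_{xt}}{1+\tau}\Big)e^{i\theta}.
\end{equation}
The inverse transformation is $\kappa=2|u_x|$, $\tau=-1-\partial_x\arg u_x$. Moreover,
\[
\psi=\frac\kappa2\exp i\!\int\!\Big[\Big(1+\tau-\frac{\kappa^2}2\Big)dx-\frac{\omega_1}\kappa\,dt\Big]
\]
solves $\psi_{xt}=\psi-2i|\psi|^2\psi_t$, which is (\ref{fle1}) with $x$ and $t$ interchanged.
\end{theorem}

The time derivatives in (\ref{explicit}) cannot be avoided. For any $c\in\mathbb C$, take a smooth antiperiodic $u_0$ equal to $x+c$ near $x=0$. By Theorem \ref{t4} below, it is the initial value of a smooth solution. At $t=0$ we have $\kappa=2$ and $\tau=-1$ near $x=0$, while $|u(0,0)|=|c|$. Thus the modulus of the gauge equivalent field is not a function of $\kappa$, $\tau$ and their $x$-derivatives. In particular, this field does not have the form proposed in \cite{RTLS} with a real phase $a$.

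\subsection{Type-II Fokas-Lenells equation}

The substitution (\ref{II}) doubles the curvature and the torsion. Let $\kappa,\tau,\omega_1,\omega_2$ now refer to a solution of (\ref{spin2}). Then (\ref{has}) and (\ref{thetat}) give the corresponding solution of (\ref{fle2}) as
\begin{gather*}
u=-\frac{\omega_2+i(\omega_1-\alpha\kappa)}{\alpha\beta^2}e^{i\theta},\qquad u_x=\frac\kappa2e^{i\theta},\\
\theta_x=-(2+\tau),\qquad \theta_t=\alpha\theta_x+2\alpha\beta+\frac{2(\omega_1-\alpha\kappa)}{\kappa}+\alpha\beta^2|u|^2 .
\end{gather*}

\section{The periodic problem}

We return to general $G$. Fix $L>0$, $k\in K$ and $q_0\in L^2_{\rm loc}(\mathbb R;\fp)$ with $q_0(x+L)=kq_0(x)k^{-1}$. We seek solutions of (\ref{Q}) such that
\begin{equation}\label{P}
Q(x+L,t)=kQ(x,t)k^{-1},\qquad Q_x(x,0)=q_0(x).
\end{equation}
The constant $Q(0,0)$ is not prescribed. Its possible values will be part of the answer.

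This problem contains the periodic spin problem. Given an $L$-periodic $S_0\in H^1_{\rm loc}$, let $g_0$ solve the first equation of (\ref{frame}) with $g_0^{-1}Ag_0=S_0$, and put
\begin{equation}\label{data}
q_0=g_{0x}g_0^{-1}-A,\qquad k=g_0(L)g_0(0)^{-1}\in K .
\end{equation}
Apply Theorem \ref{t1} with $g(0,0)=g_0(0)$. If $S$ is periodic with initial value $S_0$, uniqueness for (\ref{frame}) gives $g(x+L,t)=kg(x,t)$, and (\ref{P}) follows. If (\ref{P}) holds, uniqueness for the linear system at $\lambda=1$ gives the same identity, so $S$ is periodic. Hence periodic spin solutions with initial value $S_0$ correspond bijectively to solutions of (\ref{Q}), (\ref{P}).

\subsection{The monodromy and its limiting centralizer}

Let $T(x,\lambda)$ solve $T_x=(\lambda^2A+\lambda q_0)T$ with $T(0,\lambda)=I$. The monodromy is
\[
M(\lambda)=k^{-1}T(L,\lambda).
\]
It is entire in $\lambda$, lies in $G$ for real $\lambda$, and satisfies $M(-\lambda)=\Sigma(M(\lambda))$. Also
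\begin{equation}\label{floq}
T(x+L,\lambda)=kT(x,\lambda)M(\lambda).
\end{equation}
Let $R(\lambda)=\Ad M(\lambda)$ act on the complexification of $\fg$. Factor
\[
\det(z-R(\lambda))=(z-1)^\ell p(z,\lambda),\qquad p(1,\lambda)\not\equiv0,
\]
where $p$ is polynomial in $z$ and entire in $\lambda$. Choose $0<r<1$ so that $p(1,\lambda)\neq0$ for $0<|\lambda|\le r$, and define
\begin{equation}\label{Pi}
\Pi(\lambda)=\frac{p(R(\lambda),\lambda)}{p(1,\lambda)} .
\end{equation}
For real $\lambda$ in this punctured disc, $R(\lambda)$ is orthogonal. Hence $\Pi(\lambda)$ is the orthogonal projection onto the subalgebra of elements of $\fg$ that commute with $M(\lambda)$. A meromorphic function that is bounded on the real axis near $0$ has no pole at $0$. Therefore
\[
\Pi(\lambda)=\Pi_0+\lambda\Pi_1+\cdots
\]
is holomorphic for $|\lambda|\le r$, and $\Pi_0$ is an orthogonal projection. We call $\fz=\Pi_0\fg$ the \emph{limiting centralizer}. It has three properties.

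First, $\fz$ is a subalgebra, being a limit of subalgebras.

Second, $\Pi(-\lambda)=\Sigma\Pi(\lambda)\Sigma$. Hence $\fz=(\fz\cap\fk)\oplus(\fz\cap\fp)$ and $\Pi_1A\in\fp$.

Third, \emph{every element of $\fg$ that commutes with $\fz$ lies in $\fz$}. Indeed, for small real $\lambda\neq0$ the matrix $M(\lambda)$ lies in a maximal torus, so $\Pi(\lambda)\fg$ contains a maximal abelian subalgebra of $\fg$. These subalgebras form one orbit of the compact group $G$. Passing to a convergent subsequence shows that $\fz$ contains one too, which proves the claim. In particular, $\fz\subset\fk$ implies $A\in\fz$.

\subsection{A necessary condition and uniqueness}

Suppose that $Q$ solves (\ref{Q}), (\ref{P}). In this subsection we form $T,M,\Pi,\fz$ from $q=Q_x$ at each time $t$. By the zero curvature equation, $T_t-VT$ solves the same equation in $x$ as $T$. Hence $T_t=V(x)T-TV(0)$. Since $V(L)=kV(0)k^{-1}$, we get
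\begin{equation}\label{Mt}
M_t=[V,M],
\end{equation}
where from now on $V$ is evaluated at $x=0$. Consequently $p$ and $r$ do not depend on $t$, and $\Pi_t=[\ad V,\Pi]$ for $\lambda\ne0$.

The element $\Pi V$ commutes with $M$, so $\ad(\Pi V)$ commutes with $R$ and with $\Pi$. Thus
\begin{equation}\label{Pit}
\Pi_t=[\ad W,\Pi],\qquad W=(1-\Pi)V .
\end{equation}
By Cauchy's formula on $|\lambda|=r$, the function $\Pi_t$ is holomorphic at $\lambda=0$.

We claim that $W$ is holomorphic there as well. Otherwise $W=\lambda^{-j}X+O(\lambda^{1-j})$ with $j\ge1$ and $0\ne X\in\fg$. The leading terms of $\Pi W=0$ and of (\ref{Pit}) give $X\perp\fz$ and $[X,\fz]\subset\fz$. For $Y,Y'\in\fz$ we also have
\[
\langle[X,Y],Y'\rangle=\langle X,[Y,Y']\rangle=0 .
\]
So $X$ commutes with $\fz$, and therefore lies in $\fz$. This contradicts $0\ne X\perp\fz$.

The coefficients of $\lambda^{-2}$ and $\lambda^{-1}$ in $W$ must therefore vanish:
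\[
(1-\Pi_0)A=0,\qquad (1-\Pi_0)JQ(0,t)+\Pi_1A=0 .
\]
By the first relation, the skew map $J$ preserves $\fz$ and so commutes with $\Pi_0$. We obtain, at every time,
\begin{equation}\label{nec}
A\in\fz,\qquad Q(0,t)\in J\Pi_1A+(\fz\cap\fp).
\end{equation}

Now assume that $\fz\subset\fk$ at $t=0$. The rank of the projection $\Pi_0|_\fp$ is continuous in $t$, so it stays zero. By (\ref{Pi}) and (\ref{nec}),
\begin{equation}\label{F}
Q(x,t)=\mathcal F[q]+\int_0^xq\,dx',\qquad
\mathcal F[q]=\frac J{2\pi i}\oint_{|\lambda|=r}\frac{p(R[q](\lambda),\lambda)A}{\lambda^2p(1,\lambda)}\,d\lambda ,
\end{equation}
where $p$ is fixed by the initial data. By Gronwall's inequality, the map $q\mapsto R[q](\lambda)$ is Lipschitz on bounded subsets of $L^2(0,L)$, uniformly on the circle. Hence so is the map $q\mapsto Q$ from $L^2(0,L)$ to $C[0,L]$. Equation (\ref{Q}) becomes
\begin{equation}\label{ode}
q_t=Q-\tfrac12[q,[Q,JQ]],
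\end{equation}
an ordinary differential equation in $L^2(0,L)$ with a locally Lipschitz right side. There is thus at most one solution. Moreover, $\langle q,q\rangle_t=\langle Q,Q\rangle_x$, so $\|q\|_{L^2(0,L)}$ is conserved. By (\ref{F}), $Q$ is bounded in $H^1(0,L)$ uniformly in time.

\subsection{Construction of global solutions}

We now show that (\ref{nec}) at $t=0$ is also sufficient. We use the following theorem of Brander \cite[Theorems 1 and 6, Remark 1]{Bra}. Let $\mathcal H$ be the group of $H^1$ loops from the circle $|\lambda|=r$ to $G^{\mathbb C}$ that satisfy
\begin{equation}\label{real}
F(\bar\lambda)^\dagger F(\lambda)=I,\qquad F(-\lambda)=\Sigma(F(\lambda)).
\end{equation}
Every element of $\mathcal H$ has a unique factorization $F_+^{-1}F_-$ with $F_\pm\in\mathcal H$ and $F_+(0)=I$, in which $F_+$ and $F_-$ extend to holomorphic $G^{\mathbb C}$-valued functions inside and outside the circle respectively, including at $\infty$. The factors depend real analytically on the element.

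Here $T,M,\Pi,\fz$ again refer to the initial data. Assume $A\in\fz$. Choose a smooth function $c(t)\in\fz\cap\fp$, $t\in\mathbb R$, and solve the linear equation
\begin{equation}\label{E}
E_t=ZE,\qquad E|_{t=0}=I,\qquad Z=-\lambda^{-2}\,\Pi(\lambda)\big(A-\lambda Jc(t)\big).
\end{equation}
Since $A$ and $Jc$ lie in $\fz$,
\begin{equation}\label{Z}
Z=-\lambda^{-2}A+\lambda^{-1}J(J\Pi_1A+c)+O(1).
\end{equation}
The Laurent coefficients of $Z$ lie in $\fk$ in even degree and in $\fp$ in odd degree. Hence $E\in\mathcal H$, and for the same reason $T\in\mathcal H$. For all $(x,t)\in\mathbb R^2$ we may therefore factor
\begin{equation}\label{RH}
T(x,\lambda)E(t,\lambda)T(x,\lambda)^{-1}=F_+^{-1}F_-,\qquad F_+=I+\lambda F_1+\cdots .
\end{equation}
The factors are smooth in $t$ with values in $H^1_{\rm loc}$, and they are smooth in both variables if $q_0$ is smooth. They equal $I$ at $t=0$.

Because $R\Pi=\Pi$, both $Z$ and $E$ commute with $M$. By (\ref{floq}), the shift $x\mapsto x+L$ conjugates the left side of (\ref{RH}) by $k$. Uniqueness of the factorization gives
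\begin{equation}\label{Fper}
F_\pm(x+L,t,\lambda)=kF_\pm(x,t,\lambda)k^{-1}.
\end{equation}
By (\ref{real}) and continuity in $t$, the value of $F_-$ at $\lambda=\infty$ lies in the identity component of the subgroup of $G$ fixed by $\Sigma$. This component has Lie algebra $\fk$, so it commutes with $A$.

Put $\Psi=F_+TE=F_-T$. Its logarithmic derivatives each have two expressions:
\begin{align}
\Psi_x\Psi^{-1}&=F_{\pm,x}F_\pm^{-1}+F_\pm(\lambda^2A+\lambda q_0)F_\pm^{-1},\label{Px}\\
\Psi_t\Psi^{-1}&=F_{-,t}F_-^{-1}=F_{+,t}F_+^{-1}+(F_+T)Z(F_+T)^{-1}.\label{Pt}
\end{align}
With the upper sign, (\ref{Px}) contains only positive powers of $\lambda$. With the lower sign, it is $\lambda^2A+O(\lambda)$ at infinity. It therefore equals $\lambda^2A+\lambda q$ for some $q$.

The first expression in (\ref{Pt}) contains no positive powers of $\lambda$. In the second we insert (\ref{Z}) and $F_+T=I+\lambda(F_1+\int_0^xq_0\,dx')+O(\lambda^2)$. This shows that (\ref{Pt}) equals $-\lambda^{-2}A+\lambda^{-1}J\hat Q+b$ for some $b$, where
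\begin{equation}\label{Qhat}
\hat Q(x,t)=J\Pi_1A+c(t)+\int_0^xq_0\,dx'+F_1(x,t).
\end{equation}
By (\ref{real}), $q,\hat Q\in\fp$ and $b\in\fk$. So we have a pair of the form (\ref{lax}) whose curvature vanishes identically in $\lambda$. Equation (\ref{zc}) gives
\[
q=\hat Q_x,\qquad b=\tfrac12[\hat Q,J\hat Q]+b_0(t),\qquad b_0(t)\in\fk .
\]
By (\ref{Fper}) and (\ref{Pt}), the shift by $L$ conjugates $\hat Q$ and $b$ by $k$. Hence $b_0$ commutes with $k$.

Finally, let $h_t=b_0h$ with $h(0)=I$. Then $h(t)\in K$ commutes with $k$, and replacing $\Psi$ by $h^{-1}\Psi$ removes $b_0$. Therefore
\begin{equation}\label{sol}
Q=h^{-1}\hat Qh
\end{equation}
solves (\ref{Q}), (\ref{P}) for all $t$, with $Q(0,0)=J\Pi_1A+c(0)$. The function $F_-T$ and its linear equations continue analytically to $\lambda=1$. For spin data, the corresponding solution is thus
\begin{equation}\label{solS}
S(x,t)=g_0(x)^{-1}F_-(x,t,1)^{-1}\,A\,F_-(x,t,1)\,g_0(x).
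\end{equation}

To count solutions, take $c(t)=c_0+tc_1$. At $x=t=0$, (\ref{Pt}) reads $F_{-,t}=F_{+,t}+Z$. So $F_{1,t}$ and $b_0$ at that point depend on $c_0$ but not on $c_1$. By (\ref{Qhat}) and (\ref{sol}), $Q_t(0,0)-c_1$ is independent of $c_1$. Different $c_1$ therefore give different solutions with the same $Q(x,0)$. Together with Sec.~4.2, this proves our main result.

\begin{theorem}\label{t3}
For the problem (\ref{Q}), (\ref{P}), and for the spin equation (\ref{S}) with any periodic $H^1$ datum, exactly one of the following holds.
\begin{enumerate}
\item[(i)] $A\notin\fz$. There is no solution on any time interval.
\item[(ii)] $\fz\subset\fk$. There is exactly one solution on each time interval. It exists for all $t\in\mathbb R$, is bounded in $H^1(0,L)$, and is smooth if the datum is smooth. It is given by (\ref{RH}) and (\ref{Qhat})--(\ref{solS}) with $c=0$ and $E=\exp(-t\lambda^{-2}\Pi(\lambda)A)$.
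\item[(iii)] $A\in\fz$ and $\fz\cap\fp\ne0$. There are infinitely many global solutions.
\end{enumerate}
In cases (ii) and (iii), the values $Q(0,0)$ attained by solutions form the affine space $J\Pi_1A+(\fz\cap\fp)$. In case (iii), each of them is attained by infinitely many global solutions.
\end{theorem}

\subsection{The scalar Fokas-Lenells equation and the parity law}

In the case (\ref{su2}), $k={\rm diag}(e^{i\phi/2},e^{-i\phi/2})$, and the boundary condition is
\begin{equation}\label{bc}
u(x+L,t)=e^{i\phi}u(x,t).
\end{equation}
Write $q_0=P(v)$, and define the order $m$ by
\begin{equation}\label{m}
M-\tfrac12(\tr M)I=\lambda^mB_m+\lambda^{m+1}B_{m+1}+\cdots,\qquad B_m\ne0 .
\end{equation}
Here $B_j\in\fk=\mathbb RA$ for even $j$ and $B_j\in\fp$ for odd $j$. Since $M(0)=k^{-1}$, we have $m=0$ exactly in the nonresonant case $e^{i\phi}\ne1$.

\paragraph{The order is finite}
Otherwise $M\equiv\pm I$, so $|T_{11}(L,\lambda)|=1$ for all $\lambda$. This contradicts the standard large-$\lambda$ behavior of the Kaup-Newell problem, which we check for $v\in L^2$. Put $\lambda^2=iy$, $y>0$, and $f=e^{-yx/2}T_{11}$. Eliminating $T_{21}$ gives
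\[
f_x=-iv\,C_y(\bar vf),\qquad f(0)=1,\qquad (C_yw)(x)=\int_0^xye^{-y(x-x')}w(x')\,dx' .
\]
The operators $C_y$ are contractions on $L^2(0,L)$ and tend strongly to the identity as $y\to\infty$. We have $|f_x|\le|v|\,C_y|v|\,\sup_{[0,x]}|f|$, and $|v|\,C_y|v|\to|v|^2$ in $L^1$. By Gronwall's inequality, the functions $f$ are bounded and equicontinuous along any sequence $y\to\infty$. Every uniform limit solves $f_x=-i|v|^2f$, and so has modulus one. Thus $|T_{11}(L,\lambda)|\sim e^{yL/2}$, and $m<\infty$.

\paragraph{The criterion}
For small real $\lambda\ne0$, the centralizer of $M(\lambda)$ in $\mathfrak{su}(2)$ is the line spanned by (\ref{m}). Hence $\fz=\mathbb RB_m$. Odd $m$ gives case (i) of Theorem \ref{t3}, and even $m$ gives case (ii). In the latter case write $B_m=\mu A$. Projecting $A$ onto this line gives $\Pi_1A=B_{m+1}/\mu$, so
\begin{equation}\label{u00}
u(0,0)=\frac{(B_{m+1})_{12}}{i\mu}=\lim_{\lambda\to0}\frac{M_{12}(\lambda)}{\lambda\,[M_{22}(\lambda)-M_{11}(\lambda)]}.
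\end{equation}
By (\ref{Mt}), the determinant of (\ref{m}) is conserved, and hence so are $m$ and $\mu$. Thus (\ref{u00}) holds at every time. Each $B_j$ is a continuous polynomial functional of $v$ and $\bar v$ in $L^2(0,L)$. Gronwall's inequality for (\ref{ode}) then shows that, on bounded time intervals, the solution is a locally Lipschitz function of data with the same $\phi$ and $m$.

\paragraph{Every order occurs}
Fix $L>0$ and $m\ge1$. Let $\fg_j$ denote $\fk$ for even $j$ and $\fp$ for odd $j$, and pick $0\ne B\in\fg_m$. We construct a smooth $q_0$, supported in $(0,L)$, such that
\begin{equation}\label{target}
T(L,\lambda)=I+\lambda^mB+O(\lambda^{m+1}),\qquad T(L,1)=I .
\end{equation}
After periodic extension of $q_0$, the field $S_0=T(x,1)^{-1}AT(x,1)$ is then a smooth periodic spin datum of order $m$.

Let $\mathcal N$ be the connected nilpotent group with Lie algebra $\bigoplus_{j=1}^m\lambda^j\fg_j$, computed modulo $\lambda^{m+1}$, and let $\Gamma=\mathcal N\times SU(2)$. Put $\hat A=(\lambda^2A,A)$, and $\hat X=(\lambda X,X)$ for $X\in\fp$. The pair $Y=(T\bmod\lambda^{m+1},\,T|_{\lambda=1})$ lies in $\Gamma$ and solves $Y_x=(\hat A+\hat q_0)Y$.

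The brackets of length $j$ of the elements $\hat X$ span $\{(\lambda^jD,D):D\in\fg_j\}$. Those with $j>m$ span $0\oplus\mathfrak{su}(2)$. So the $\hat X$ generate the Lie algebra of $\Gamma$, and every element of $\Gamma$ is a finite product of their exponentials. Their conjugates span an ideal containing these generators, so some conjugates $\Ad(\eta_j)\hat X_j$ form a basis.

Put $\eta=e^{-L\hat A}(e^{\lambda^mB},I)$. The map $s\mapsto\big(\prod_j\eta_je^{s_j\hat X_j}\eta_j^{-1}\big)\eta$ is a submersion at $s=0$. Write $\eta$ and the $\eta_j^{\pm1}$ as products of exponentials and relabel. We obtain a map
\[
w(s)=e^{s_N\hat X_N}\cdots e^{s_1\hat X_1}
\]
that is a submersion at some point $s^0$ with $w(s^0)=\eta$.

Let $\delta_1,\dots,\delta_N$ be smooth functions of integral one with successive disjoint supports in $(0,1)$. For small $\epsilon>0$, set $q_0(x)=\epsilon^{-1}\sum_js_j\delta_j(x/\epsilon)X_j$. Then $Y(L)=e^{(L-\epsilon)\hat A}w_\epsilon(s)$, where $w_\epsilon(s)$ is the value at $1$ of the fundamental solution with coefficient $\epsilon\hat A+\sum_js_j\delta_j\hat X_j$. This expression is smooth in $(\epsilon,s)$ near $(0,s^0)$, and $w_0=w$. The implicit function theorem gives $s(\epsilon)$ with $Y(L)=e^{L\hat A}\eta$, which is (\ref{target}).

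We have now established the following.

\begin{theorem}\label{t4}
(a) Let $\vec S_0$ be an $L$-periodic unit vector field of class $H^1$. Its order $m$ is finite. If $m$ is even, (\ref{spin1}) has exactly one $L$-periodic solution with this initial value, and it is global. If $m$ is odd, it has none on any time interval. For every $L$, every $m\ge1$ occurs for smooth data.

(b) Let $u_0\in H^1_{\rm loc}$ satisfy (\ref{bc}), and put $v=u_{0x}$. The problem (\ref{fle1}), (\ref{bc}) with initial value $u_0$ has a solution if and only if $m$ is even and $u_0(0)$ equals the limit in (\ref{u00}). The solution is then unique, global, bounded in $H^1(0,L)$, and smooth if $u_0$ is smooth. On bounded time intervals it is a locally Lipschitz function of solvable data with the same $\phi$ and $m$.
\end{theorem}

For $m=0$, the limit in (\ref{u00}) is $(e^{i\phi}-1)^{-1}\int_0^Lv\,dx$, so the condition in (b) holds automatically. By Sec.~2.2, equation (\ref{fle0}) with period $2\pi$ is therefore globally well-posed in $H^1$ when $1/\nu\notin\mathbb Z$. When $1/\nu\in\mathbb Z$, part (b) identifies all solvable data.

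\subsection{Examples}

\paragraph{Ellipses}
For a smooth closed curve of length $L$ with $\kappa>0$, (\ref{has}) gives $\phi=-L-\oint\tau\,dx$ modulo $2\pi$. The tangent field of an ellipse of perimeter $L\notin2\pi\mathbb Z$ therefore has a unique global periodic evolution. Now take a noncircular ellipse of perimeter $4\pi$, and measure $x$ from an end of the major axis. Then $\kappa$ is even, $2\pi$-periodic and strictly decreasing on $[0,\pi]$. With $v=\frac12\kappa e^{-ix}$,
\[
\int_0^{4\pi}v\,dx=2\int_0^\pi\kappa\cos x\,dx>0 .
\]
Since $B_1=\pm P(\int_0^Lv\,dx)$ at resonance, $m=1$, and there is no $L$-periodic evolution.

\paragraph{The zero mode constraint is not sufficient}
For $\phi=0$, integrating (\ref{fle1}) over a period gives the necessary condition
\begin{equation}\label{zm}
\int_0^L\big(u_0-2i|u_0|^2u_{0x}\big)\,dx=0 .
\end{equation}
For $L=2\pi$, the data $u_0=c+e^{-ix}/\sqrt2$ satisfy (\ref{zm}) for every $c\in\mathbb C$. They have the same $q_0$, for which
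\[
T=e^{xA}e^{x[(\lambda^2-1)A+\lambda q_0(0)]},\qquad \tr M=-2\cos\big(\pi\sqrt{1+\lambda^4}\,\big).
\]
The determinant $1-\frac14(\tr M)^2$ of (\ref{m}) vanishes to order eight, so $m=4$. Thus exactly one value of $c$ admits a solution. It is $c=0$, because $e^{-ix}/\sqrt2$ is a stationary solution.

\paragraph{Nonuniqueness on $\mathbb{CP}^2$}
Take $G=SU(3)$ and $A=-\frac i3{\rm diag}(2,-1,-1)$, and let the row vector $\mathbf u\in\mathbb C^2$ be the upper right block of $Q$. Equation (\ref{Q}) is the coupled FLE
\[
\mathbf u_{xt}=\mathbf u-i(\mathbf u\mathbf u^\dagger)\mathbf u_x-i(\mathbf u_x\mathbf u^\dagger)\mathbf u .
\]
For any smooth complex function $f(t)$, put
\[
\mathbf u=\Big(e^{-ix-i\int_0^t(1+|f|^2)dt'},\ f(t)\Big).
\]
Then $\mathbf u_x\mathbf u^\dagger=-i$, so the first and last terms on the right cancel, and the equation holds. Here $T(x,1)=e^{xA}e^{xq_0(0)}$, and $T(2\pi,1)=e^{2\pi i/3}I$ is central. Taking this element as $k$ shows that the corresponding spin fields are $2\pi$-periodic. They all have the same initial value, so case (iii) occurs. If $f=0$ for $t\le0$, they even agree at all negative times.

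\section{Conclusions}

The FLE and its spin equation are in one-to-one correspondence on every compact Hermitian symmetric space. For space curves, the Hasimoto-type variable represents $u_x$, and the field $u$ represents the velocity of the tangent. This explains why the usual transformation fails and gives the formula (\ref{explicit}). On a ring, existence and uniqueness are decided by the limiting centralizer of the monodromy, which on the sphere reduces to the parity of one integer. Every solvable datum has a global solution given by the factorization (\ref{RH}). Compactness of $G$ enters both the regularity of $\Pi$ and the global factorization, so the periodic problem for noncompact symmetric spaces requires further arguments.

\end{document}
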